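\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{Finiteness for curves with fixed torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $n\ge 7$, we prove that only finitely many curves
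$y^2=x^n+ax^3+bx^2+cx+d$ over a number field have a given Galois module as the
$3$-torsion of their Jacobians. For $n=5$, such curves come in infinite families.
The result follows from a theorem on the families of curves of types $A_{2g}$,
$E_6$, $E_7$, and $E_8$, with Coxeter number $h$. Under a condition on the
singularities of their reductions, curves with fixed $N$-torsion are always finite
in number if and only if $1/h+1/N<1/2$. We deduce a higher-dimensional form of the
Darmon--Granville theorem. We also show that the moduli space of principally
polarized abelian threefolds with a fixed surjective mod $2$ representation is not
stably rational.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $n\ge5$ be odd, and let $X$ be a hyperelliptic curve over a number field $k$
with affine equation
\begin{equation}\label{main}
y^2=x^n+ax^3+bx^2+cx+d .
\end{equation}
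How many curves of this shape have the same Galois module $\Jac(X)[3]$? For $n=5$
and $k=\Q$, Calegari, Chidambaram, and Roberts \cite{CCR} found infinitely many and
parametrized them by a projective three-space. Rubin and Silverberg \cite{RS} had
done the same for the $3$- and $5$-torsion of elliptic curves. Our main theorem
says that \emph{for every odd $n\ge7$ there are only finitely many}. It has no
hypothesis on $k$, on the Galois module, or on the reduction of the curves. Since
\eqref{main} has three moduli, it is a finiteness theorem for rational points on
threefolds.

Section~\ref{general} proves the underlying result, Theorem~\ref{thm1}. It concerns
all curves $y^2=f(x)$ with $f$ monic of odd degree at least five, and also three
families of genus three and four. Each family has a Coxeter number $h$, which in
the hyperelliptic case is the degree of $f$. When
\begin{equation}\label{hyp}
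\frac1h+\frac1N<\frac12,
\end{equation}
only finitely many members have given $N$-torsion and \emph{mild} reduction outside
a given finite set of primes. For $y^2=f(x)$, mild means that $f$ acquires no
triple root or, if $N=3$, no root of multiplicity five or more. The number of
primes of bad reduction is not restricted.

Section~\ref{three} deduces the main result, Theorem~\ref{thm2}, by showing that
the mildness condition is automatic for \eqref{main}.

Section~\ref{complements} has three complements. \S\ref{sharp} shows that
\eqref{hyp} is sharp. It fails only for $N=2$ and for $(h,N)=(5,3)$, the cases in
which the reflection group method of \cite{CCR} applies. \S\ref{DG} treats
polynomials whose discriminant is a perfect power. \S\ref{threefolds} confirms the
suspicion of \cite[\S4.4]{CCR} that moduli spaces of abelian threefolds with fixed
$2$-torsion are in general not rational.

\subsection{Moduli spaces}
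Principally polarized abelian varieties whose $N$-torsion is identified with a
symplectic Galois module $\rhobar$ are parametrized by a twist $\cA_g(\rhobar)$ of
the Siegel variety of level $N$. For large $N$ it is of general type, so the
Bombieri--Lang conjecture predicts that its rational points are not Zariski dense.
For $g=1$ this is Mordell's conjecture, proved by Faltings \cite{Fa}. For $g\ge2$ we
know of no case that has been proved. Our theorems concern the pullbacks of these
spaces to families of curves. They do not settle the conjecture for
$\cA_g(\rhobar)$, and we do not know how to remove mildness from
Theorem~\ref{thm1}.

Faltings's finiteness theorem for abelian varieties does not apply directly to
Jacobians with fixed $N$-torsion, because their primes of bad reduction vary. We
therefore attach to a curve $F(x,y)=0$ a second abelian variety, built from the
surface $z^N=F(x,y)$. On the level $N$ cover of the parameter space, this abelian
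variety stays smooth when the curve degenerates mildly. It moves with the curve
when \eqref{hyp} holds.

Several ingredients are borrowed. Coxeter \cite{Cox} showed that the braid group on
$h$ strands, modulo the $N$th powers of its standard generators, is finite exactly
when $1/h+1/N>1/2$. Local systems of the kind we use were studied by Deligne and
Mostow \cite{DM} and by Couwenberg, Heckman, and Looijenga \cite{CHL}. The passage
from surfaces to abelian varieties is van Geemen's half twist \cite{vG}. Ullmo
\cite{Ul} applied Faltings's theorem to points on Shimura varieties, and Dimitrov
and Ramakrishnan \cite{DR} obtained finiteness of rational points on ball quotients
by another route. The closest earlier result is that of Darmon and Granville
\cite{DG}, who applied Mordell's conjecture to covers of a line with prescribed
ramification. Their theorem contains the genus one analog of Theorem~\ref{thm1}.

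\section{Curves with fixed $N$-torsion and mild reduction}\label{general}

We work over $\C$ until \S\ref{extension} and then pass to number fields.

\subsection{Four families of curves}\label{families}
We consider the curves $F(x,y)=0$ in Table~\ref{tab}, where $g\ge2$. They are the
miniversal deformations of the simple singularities named in the first column. The
parameters $\ba=(a_i)$ form an affine space $B$.

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
 & F & h & (q_x,q_y)\\ \hline
A_{2g} & -y^2+x^{2g+1}+a_2x^{2g-1}+\dots+a_{2g+1} & 2g+1 & (\frac1h,\frac12)\\
E_6 & y^3+(a_2x^2+a_5x+a_8)y+x^4+a_6x^2+a_9x+a_{12} & 12 & (\frac14,\frac13)\\
E_7 & y^3+(x^3+a_8x+a_{12})y & 18 & (\frac29,\frac13)\\
 & \quad{}+a_2x^4+a_6x^3+a_{10}x^2+a_{14}x+a_{18} & & \\
E_8 & y^3+(a_2x^3+a_8x^2+a_{14}x+a_{20})y & 30 & (\frac15,\frac13)\\
 & \quad{}+x^5+a_{12}x^3+a_{18}x^2+a_{24}x+a_{30} & &
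\end{array}
\]
\caption{The four families}\label{tab}
\end{table}

Give $x$, $y$, and $a_i$ the weights $q_x$, $q_y$, and $i/h$. Then $F$ is
homogeneous of weight one, and in every row
\begin{equation}\label{weights}
q_x\le q_y,\qquad q_x+q_y=\tfrac12+\tfrac1h .
\end{equation}
Let $X_\ba$ be the closure of $F=0$ in $\PP(1,1,g+1)$, $\PP^2$, $\PP^2$, or
$\PP(1,1,2)$ respectively. It is smooth at infinity for every $\ba$, and has
arithmetic genus $g$, $3$, $3$, or $4$. It is singular exactly on an irreducible
hypersurface $\Delta\subset B$, whose general point gives an irreducible curve with
one node. Put $U=B\smallsetminus\Delta$. The \emph{scaling} action
$a_i\mapsto u^ia_i$ of $\Gm$ preserves the geometric isomorphism class of $X_\ba$.
Its orbits are the integral curves of the vector field
$\varepsilon=\sum(i/h)a_i\,\partial/\partial a_i$.

Fix $\ba$, and let the weight of a polynomial in $\C[x,y]$ be the largest weight of
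its monomials. Let $I$ be the ideal $(F_x,F_y)$. The leading forms of $F_x$ and
$F_y$ do not depend on $\ba$ and are a regular sequence. They therefore generate the
ideal of leading forms of $I$. This has two consequences:
\begin{equation}\label{low}
\text{every nonzero element of $I$ has weight at least $1-q_y$,}
\end{equation}
\begin{equation}\label{KS}
\text{$\xi\mapsto\partial_\xi F$ is an isomorphism from $T_\ba B$ to $\C[x,y]/I$.}
\end{equation}
For \eqref{KS}, note that the monomials multiplying the $a_i$ are a basis of
$\C[x,y]/I$ when $\ba=0$, and hence for all $\ba$. Euler's identity gives
$\partial_\varepsilon F\equiv F \pmod I$.

\subsection{Mild curves and their monodromy}
Fix $N\ge2$. Over a field of characteristic other than $2$ and $3$, call $X_\ba$
\emph{$N$-mild} if it is geometrically irreducible and
\begin{itemize}
\item for $N\ne3$, its singular points are nodes;
\item for $N=3$, its singular points are nodes, cusps, or tacnodes, that is, of type
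$A_m$ with $m\le3$.
\end{itemize}
This is a constructible condition over $\Z[1/6]$. Over $\C$ it is preserved by
small deformations, so it defines an open subvariety $B^\circ\supset U$ over $\Q$.

Let $\ba\in B^\circ(\C)$, and let the singularities of $X_\ba$ have types
$A_{m_1},\dots,A_{m_r}$. By \eqref{KS}, the map from the germ of $B$ at $\ba$ to the
product of their miniversal deformation spaces is a submersion. So $\ba$ has a
neighborhood $D$ with
\[
\pi_1(D\smallsetminus\Delta)=\fB_{m_1+1}\times\dots\times\fB_{m_r+1},
\]
where $\fB_m$ is the braid group on $m$ strands. Each standard generator $\sigma$ is
a loop around a point of $\Delta$ whose curve has exactly one node. It acts on the
homology of a nearby smooth curve $X$ by the transvection in a vanishing cycle. The
$i$th singularity contributes a chain of $m_i$ vanishing cycles, and different chains
are disjoint. See \cite{AGV} for these facts.

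\begin{lem}\label{kernel}
The kernel of the action of $\pi_1(D\smallsetminus\Delta)$ on $H_1(X,\Z/N)$ is the
normal subgroup generated by the elements $\sigma^N$.
\end{lem}

\begin{proof}
The elements $\sigma^N$ clearly lie in the kernel. The curve $X_\ba$ is obtained
from $X$ by collapsing the Milnor fibers $M_i$ of its singularities. With
coefficients in $\Z/N$, this gives an exact sequence
\[
H_2(X)\to H_2(X_\ba)\to\bigoplus_i H_1(M_i)\to H_1(X).
\]
The first map is onto because $X_\ba$ is irreducible. So the vanishing cycles are
linearly independent over $\Z/N$. By Poincar\'e duality, some class in $H_1(X,\Z/N)$
has any prescribed intersection numbers with them.

An element $(b_i)$ of the product sends $v$ to $v+\sum_i(b_i-1)v$, and $(b_i-1)v$
lies in the span of the $i$th chain. Hence $(b_i)$ acts trivially only if every $b_i$
does, and we may treat one chain $\delta_1,\dots,\delta_m$ at a time. If $m=1$, the
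transvection has order exactly $N$.

There remain $N=3$ and $m=2,3$. By \cite{Cox}, the quotients of $\fB_3$, $\fB_4$,
and $\fB_5$ by the cubes of the generators are reflection groups of orders $24$,
$648$, and $155520$. The last is $C_3\times\Sp_4(\F_3)$, with $C_3$ acting by
scalars. The second is its subgroup generated by the first three reflections. For
$m=2$, the transvections act on the span of the chain as $\SL_2(\F_3)$, which has
order $24$.

For $m=3$, choose $\delta_4\in H_1(X,\F_3)$ extending the chain. The four classes
span a nondegenerate subspace, on which their transvections generate
$\Sp_4(\F_3)$. The kernel of the resulting surjection
$C_3\times\Sp_4(\F_3)\to\Sp_4(\F_3)$ is normal of order three, so it is $C_3$. The
subgroup of order $648$ fixes a nonzero vector in the reflection representation, so
it meets $C_3$ trivially. It therefore acts faithfully.
\end{proof}

The factor $C_3$ makes the lemma false for a singularity of type $A_4$. This is why
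the definition of $3$-mild stops at $A_3$.

\subsection{Cyclic covers of the plane}\label{covers}
From here through \S\ref{extension}, assume \eqref{hyp} and also that
\begin{equation}\label{list}
\text{$N$ is $4$ or an odd prime, or else $h=5$ and $N\in\{6,9\}$.}
\end{equation}
Every $N$ satisfying \eqref{hyp} has a divisor satisfying both conditions.

Let $M$ be the least positive integer for which $Mq_x$, $Mq_y$, and $M/N$ are
integers. Give $x$, $y$, $z$, $w$ the degrees $Mq_x$, $Mq_y$, $M/N$, $1$. Let
$G(x,y,z,w)$ be the homogenization of $F(x,y)-z^N$, which has degree $M$. Let $Z_\ba$
be the surface $G=0$ in the corresponding weighted projective space. It is
quasi-smooth along $w=0$ for all $\ba$, and quasi-smooth everywhere for $\ba\in U$.
Thus the groups $H^2(Z_\ba,\Z)/\text{torsion}$ form a local system on $U$.

\begin{lem}\label{order}
A loop around a point of $\Delta$ whose curve has exactly one node acts on this local
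system with order dividing $N$.
\end{lem}

\begin{proof}
Near the node the surfaces have equation $z^N=xy-t$, where $t$ is a local equation
for $\Delta$. Away from it the family is topologically trivial. The singularity
$z^N=xy$ is of type $A_{N-1}$, and its link is a lens space. By Mayer--Vietoris,
$H^2(Z_\ba,\Q)$ is the direct sum of the second cohomology of the Milnor fiber and
that of its complement. Monodromy acts on the first summand as a Coxeter element of
$A_{N-1}$, which has order $N$. It acts trivially on the second.
\end{proof}

We recall the Griffiths--Steenbrink description of the Hodge structure
\cite{St}, \cite[\S4]{Do}. Let $s$ be the sum of the degrees of the four variables,
let $\Omega$ be the standard $3$-form of degree $s$, and put
\[
R=\C[x,y,z,w]/(G_x,G_y,G_z,G_w).
\]
For $\ba\in U$, the primitive part of $H^2(Z_\ba,\Q)$ is a Hodge structure of weight
two, polarized by the cup product $Q$. Sending $A$ to the residue of
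$A\Omega/G^{i+1}$ gives an isomorphism
\[
R_{(i+1)M-s}\cong H^{2-i,i}_{\rm prim}.
\]
Differentiating $A\Omega/G$ shows that the derivative
$H^{2,0}\to H^{1,1}_{\rm prim}$ of the Hodge filtration in a direction $\xi$ is
multiplication by $-\partial_\xi G$.

Put $\zeta=e^{2\pi i/N}$, and let $\gamma$ be the action on cohomology of
$z\mapsto\zeta z$. For $1\le j<N$, the $\zeta^j$-eigenspace of $H^{2,0}$ is spanned
by the classes of $z^{j-1}\widetilde\varphi(x,y,w)$. By \eqref{weights}, the degree
of $\widetilde\varphi$ is $M\tau_j-1$, where
\[
\tau_j=\frac12-\frac1h-\frac jN .
\]
So $\widetilde\varphi$ is the homogenization of an arbitrary polynomial
$\varphi(x,y)$ of weight less than $\tau_j$. In particular, this eigenspace is zero
for $j\ge N/2$. For $j=1$ it is nonzero, and this is where \eqref{hyp} enters.

\subsection{New abelian varieties}\label{half}
Let $L$ be the kernel, on $H^2(Z_\ba,\Z)/\text{torsion}$, of the $N$th cyclotomic
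polynomial in $\gamma$. It is a local system of primitive classes. Its
complexification is the sum of the $\zeta^j$-eigenspaces $L_j$, for $0<j<N$ prime to
$N$. By \S\ref{covers} and complex conjugation,
\[
L_j=L_j^{2,0}\oplus L_j^{1,1}\quad(j<N/2),\qquad
L_j=L_j^{1,1}\oplus L_j^{0,2}\quad(j>N/2).
\]
Define
\[
L^{+}=\bigoplus_{j<N/2}L_j^{2,0}\ \oplus\bigoplus_{j>N/2}L_j^{1,1},
\qquad E(u,v)=Q\bigl((\gamma-\gamma^{-1})u,v\bigr).
\]
Each summand of $L^+$ is a step of the Hodge filtration on $L_j$, so $L^+$ varies
holomorphically. We have $L\otimes\C=L^+\oplus\overline{L^+}$.

The form $E$ is integral, flat, and alternating. It vanishes on $L^+$, because $Q$
pairs $L_j$ only with $L_{N-j}$ and pairs types $(2,0)$ and $(1,1)$ to zero. For
$v\in L_j$,
\[
iE(v,\bar v)=-2\sin(2\pi j/N)\,Q(v,\bar v).
\]
Now $Q(v,\bar v)$ is positive on type $(2,0)$ and negative on primitive type $(1,1)$.
So the right side is negative for nonzero $v$ in any summand of $L^+$, and the
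summands are orthogonal for this Hermitian form. Thus $\pm E$ is a polarization.
The tori
\[
P_\ba=(L\otimes\C)/(L^++L)
\]
form a holomorphic family of polarized abelian varieties over $U(\C)$.

\subsection{The period map}
We next show that $P_\ba$ moves in every direction except that of scaling.

\begin{lem}\label{torelli}
Let $\ba\in U(\C)$. If $\xi\in T_\ba B$ is killed by the derivative of the period map
of the family $P_\ba$, then $\xi$ is a multiple of $\varepsilon$.
\end{lem}

\begin{proof}
Put $\tau=\tau_1>0$, and let $V\subset\C[x,y]$ be the space of polynomials of weight
less than $\tau$.

We first check that no monomial has weight exactly $\tau$. In type $A_{2g}$ such a
monomial would be a power of $x$, so $h(N-2)/2N$ would be an integer. Since $h$ is
odd, \eqref{list} rules this out. In the other types, the following table lists all
integral values of $h\tau$ allowed by \eqref{list}. None is a nonnegative integral
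combination of $hq_x$ and $hq_y$.
\[
\begin{array}{c|ccc}
 & E_6 & E_7 & E_8\\ \hline
h\tau & 1,\ 2 & 2 & 4,\ 8\\
(hq_x,hq_y) & (3,4) & (4,6) & (6,10)
\end{array}
\]

By hypothesis, the derivative in the direction $\xi$ kills $L_1^{2,0}$. So for every
$\varphi\in V$ there is a homogeneous identity
\[
\widetilde\varphi\,\partial_\xi G=C_1G_x+C_2G_y+C_3G_z+C_4G_w .
\]
The left side has degree $M\tau-1+M$, so $C_4$ has degree $M\tau$. Set $z=0$ and
$w=1$. Then $G_z$ vanishes, and $G_w$ becomes $M(F-q_xxF_x-q_yyF_y)$. We obtain
\[
\varphi\,\partial_\xi F\equiv\psi F\pmod I
\]
with $\psi$ of weight at most $\tau$. By the previous paragraph, $\psi\in V$.

Taking $\varphi=1$ gives $\eta\in V$ with $\partial_\xi F\equiv\eta F$. Since
$X_\ba$ is smooth, $F$ is invertible modulo $I$. Therefore
\begin{equation}\label{stable}
\eta V\subset V+I .
\end{equation}

Suppose that $\eta$ is not constant. Its weight $e$ then satisfies $q_x\le e<\tau$.
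Let $i$ be the least integer with $e+iq_x\ge\tau$. Then
$iq_x<\tau+q_x-e\le\tau$, so $x^i\in V$. By \eqref{stable}, there is $\psi\in V$ with
$x^i\eta-\psi\in I$. This difference is nonzero, since $x^i\eta$ has weight at least
$\tau$. By \eqref{weights}, its weight is less than
\[
\tau+q_x=1-q_y-1/N .
\]
This contradicts \eqref{low}.

So $\eta$ is constant, and $\partial_\xi F\equiv\eta\,\partial_\varepsilon F$. By
\eqref{KS}, $\xi=\eta\varepsilon$.
\end{proof}

\subsection{Extension across the discriminant}\label{extension}
Let $Y_U\to U$ be the finite \'etale cover, defined over $\Q$, which parametrizes
bases of $\Jac(X_\ba)[N]$. Let $Y\to B^\circ$ be the normalization of $B^\circ$ in
$Y_U$. Let $\cA$ be the fine moduli scheme of abelian varieties with the dimension
and polarization degree of $P_\ba$, equipped with a basis of their $3$-torsion.

\begin{lem}\label{map}
Over some number field there are a finite \'etale surjection $Y'\to Y$ and a morphism
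$\Phi:Y'\to\cA$ with the following property. In each geometric fiber of $\Phi$, the
points above $U$ lie above finitely many scaling orbits.
\end{lem}

\begin{proof}
Let $D$ be a neighborhood of a point of $B^\circ(\C)$ as in Lemma~\ref{kernel}, and
let $D'$ be a connected component of its preimage in $Y(\C)$. Since $Y$ is normal,
every connected open subset of $D'$ has connected intersection with $Y_U$. The
fundamental group of $D'\cap Y_U$ is the kernel described in Lemma~\ref{kernel}. It
acts trivially on $L$ by Lemma~\ref{order}. Hence the pullback of $L$ to $Y_U$
extends to a local system on all of $Y(\C)$.

Let $Y'\to Y$ be the cover parametrizing bases of $L/3L$. By the Riemann existence
theorem it is an algebraic finite \'etale cover, and it descends to a number field
$k_0$. Write $Y'_U$ for its part above $U$. The family $P_\ba$ gives a holomorphic
map $\Phi:Y'_U(\C)\to\cA(\C)$.

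Near any point of $Y'(\C)$ the local system $L$ is constant. So $\Phi$ lifts there
to a map into Siegel space, defined off the preimage of $\Delta$. Realize Siegel
space as the bounded domain of symmetric matrices of operator norm less than one.
The lift extends holomorphically by Riemann's extension theorem for normal spaces.
The extension takes values in the open domain by the maximum principle. Thus $\Phi$
extends to a holomorphic map $Y'(\C)\to\cA(\C)$.

The components of $\cA(\C)$ are quotients of Siegel space by torsion-free arithmetic
groups. By Borel's theorem \cite[Theorem 3.10]{Bo}, $\Phi$ is therefore algebraic on
$Y'_U$. The closure of its graph projects bijectively to the normal variety $Y'$, so
$\Phi$ is algebraic on $Y'$.

Lemma~\ref{torelli} says that, at every point of $Y'_U$, the kernel of $d\Phi$ lies
in the line spanned by the lift of $\varepsilon$. The morphism $\Phi$ is defined over
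a finitely generated $k_0$-subalgebra of $\C$. The points of its spectrum at which
this property holds form a constructible set containing the generic point.
Specializing at a closed point of this set, we may assume that $\Phi$ is defined over
a number field.

The property implies that each irreducible component of a fiber in $Y'_U$ is either a
point or a curve tangent to $\varepsilon$. In both cases it lies above a single
orbit.
\end{proof}

\subsection{Arithmetic summary}
We now combine Lemma~\ref{map} with Faltings's theorem \cite[Satz 6]{Fa}. It says
that a number field has only finitely many polarized abelian varieties of given
dimension and degree with good reduction outside a given finite set of primes.

\begin{thm}\label{thm1}
Fix one of the families in Table~\ref{tab} and an integer $N\ge2$ with
$1/h+1/N<1/2$. Let $k$ be a number field, $S$ a finite set of its primes containing
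those above $6$, and $\cO_S$ the ring of $S$-integers. Consider the points
$\ba\in B(\cO_S)$ such that
\begin{enumerate}
\item $X_\ba$ is smooth over $k$, and its reduction at every prime outside $S$ is
$N$-mild;
\item $\Jac(X_\ba)[N]$ is unramified outside $S$.
\end{enumerate}
These points lie in finitely many scaling orbits over $\bar k$. The curves $X_\ba$
fall into finitely many isomorphism classes over $k$.
\end{thm}

\noindent If $\Jac(X_\ba)[N]$ is a fixed Galois module, then (2) holds once $S$
contains its ramified primes.

\begin{proof}
Replacing $N$ by a suitable divisor, we may assume \eqref{list}. This preserves (1),
since $3$ has no proper divisor to pass to and an irreducible nodal curve is mild for
every $N$.

For the assertion about orbits, we may enlarge $k$ and $S$. So we may assume that
the objects of Lemma~\ref{map} extend over $\cO_S$, with $Y\to B^\circ$ finite and
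$Y'\to Y$ finite \'etale and surjective. Two constructible sets with the same generic
fiber agree at almost all primes. So we may also assume that, at each prime outside
$S$, the fiber of $B^\circ$ is the $N$-mild locus. Then (1) says that
$\ba\in B^\circ(\cO_S)$.

A basis of $\Jac(X_\ba)[N]$ lifts $\ba$ to a point of $Y$. By (2), this point is
defined over an extension of bounded degree unramified outside $S$. It is
$S$-integral because $Y\to B^\circ$ is finite. As $Y'\to Y$ is finite \'etale, it
lifts to an $S$-integral point of $Y'$ over a further extension of bounded degree
unramified outside $S$. By the Hermite--Minkowski theorem, all these extensions lie
in one number field $k'$.

Applying $\Phi$ gives $S$-integral points of $\cA$ over $k'$. There are finitely many
of these by Faltings's theorem. By Lemma~\ref{map}, the points $\ba$ lie in finitely
many orbits.

It follows that the curves $X_\ba$ fall into finitely many classes over $\bar k$.
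Their Jacobians all have rational $N$-torsion over $k'$. Since $N\ge3$, every
geometric isomorphism between these polarized Jacobians is defined over $k'$. The
automorphism group of a curve of genus at least two acts faithfully on its Jacobian,
so the same holds for isomorphisms between the curves. Finally, a curve with finite
automorphism group has only finitely many forms split by $k'$.
\end{proof}

\section{Hyperelliptic curves with fixed $3$-torsion}\label{three}

Let $n=2g+1\ge7$. The curves \eqref{main} belong to the family $A_{2g}$, and
$1/n+1/3<1/2$. To apply Theorem~\ref{thm1}, we need integral equations for them with
$3$-mild reduction.

\subsection{Multiple roots}\label{roots}
Let $f=x^n+ax^3+bx^2+cx+d$ over a field of characteristic zero or greater than $n$,
and suppose that $f\ne x^n$. Then
\[
nf-xf'=(n-3)ax^3+(n-2)bx^2+(n-1)cx+nd
\]
is a nonzero polynomial of degree at most three. A root of $f$ of multiplicity $m$ is
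a root of this polynomial of multiplicity at least $m-1$. Hence $m\le4$.

Such a root gives a point of type $A_{m-1}$ on $y^2=f(x)$. This curve is
geometrically irreducible because $n$ is odd. So it is $3$-mild whenever
$(a,b,c,d)\ne0$.

\subsection{Choosing an equation}\label{choose}
Let $X$ be a smooth curve \eqref{main} over $k$. Let $v$ be a prime of residue
characteristic greater than $n$ at which $\Jac(X)[3]$ is unramified. Normalize $v$ to
have value group $\Z$ on $k$, and let $r_v$ be the least valuation of a root of $f$.
We claim that $r_v$ is an even integer.

By Raynaud's criterion \cite[Expos\'e IX, 4.7]{SGA}, $\Jac(X)$ has semistable
reduction at $v$. So does $X$, by \cite[Theorem 2.4]{DMu}. We use the following part
of the semistability criterion in \cite[Theorem 7.1]{DDMM}. Let $f$ be monic of odd
degree $2g+1$, and let $e$ be the least valuation of a difference of two roots.
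Suppose that there is no set of $2g$ roots whose pairwise differences all have
valuation greater than $e$. If $y^2=f(x)$ is semistable, then $e\in\Z$ and
$(2g+1)e\in2\Z$.

In our case the roots sum to zero and $v(n)=0$, so $e=r_v$. Divide the roots by an
element of valuation $r_v$. Their reductions are then the roots of a polynomial to
which \S\ref{roots} applies, so at most four of them coincide. As $4<2g$, the
criterion applies and proves the claim.

\subsection{Arithmetic summary}
Our main result now follows.

\begin{thm}\label{thm2}
Let $n\ge7$ be odd, let $k$ be a number field, and let $S$ be a finite set of its
primes. Up to isomorphism over $k$, there are only finitely many smooth curves
\[
X:\ y^2=x^n+ax^3+bx^2+cx+d,\qquad a,b,c,d\in k,
\]
for which $\Jac(X)[3]$ is unramified outside $S$. In particular, only finitely many
have $\Jac(X)[3]$ isomorphic to a given Galois module.
\end{thm}

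\begin{proof}
Enlarge $S$ so that it contains all primes of residue characteristic at most $n$, and
so that $\cO_S$ is a principal ideal domain. Given $X$, we have $r_v=0$ for almost
all $v$. By \S\ref{choose}, there is $u\in k^\times$ with $2v(u)=r_v$ for all
$v\notin S$.

Replace $f(x)$ by $u^{-2n}f(u^2x)$. This changes neither the shape of the equation
nor the curve. Now $r_v=0$ for every $v\notin S$. So $a$, $b$, $c$, $d$ lie in
$\cO_S$ and do not all vanish modulo any $v\notin S$. By \S\ref{roots}, every such
reduction is $3$-mild. Theorem~\ref{thm1} applies with $N=3$.
\end{proof}

\section{Complements}\label{complements}

None of the following subsections depends on the others.

\subsection{The cases with a reflection group}\label{sharp}
For the families in Table~\ref{tab}, the inequality \eqref{hyp} fails exactly when
$N=2$ or $(h,N)=(5,3)$. We show that in each of these cases both conclusions of
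Theorem~\ref{thm1} fail for suitable $k$ and $S$.

In each case $B$ is the quotient of a vector space $V$ by a reflection group. The
preimage of $\Delta$ is the union of the mirrors, and $V\to B$ has ramification index
$N$ along them. For $N=2$ the group is the Weyl group of the family \cite{AGV}. For
$(h,N)=(5,3)$ it is $C_3\times\Sp_4(\F_3)$ \cite[\S3]{CCR}.

The fundamental group of the complement of the mirrors is generated by loops around
them. Each such loop acts on $N$-torsion as the $N$th power of a transvection, hence
trivially. So, over a suitable number field $k$, the $N$-torsion is constant on this
complement.

The points of $V$ whose curve is reducible, or has a singularity other than a node,
form a closed cone of codimension at least two. Choose a plane in $V$ over $k$ which
meets this cone only at the origin, and choose coordinates on it. Take $S$ so large
that the plane has the same property modulo every prime outside $S$. Then all but
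finitely many of the points $(1,t)$, $t\in\Z$, satisfy the hypotheses (1) and (2) of
Theorem~\ref{thm1}. The plane meets the mirrors away from the origin, so its smooth
curves degenerate to nodal ones and are not all isomorphic. These points therefore
give infinitely many geometric isomorphism classes.

\subsection{Discriminants which are perfect powers}\label{DG}
The theorem of Darmon and Granville \cite{DG} implies that, for $N\ge7$, the equation
$4a^3+27b^2=z^N$ has finitely many solutions in coprime integers. Away from $2$ and
$3$, coprimality says that $x^3+ax+b$ has at least two distinct roots modulo every
prime. Here is the corresponding statement in higher degree.

\begin{cor}\label{cor}
Let $n\ge5$ be odd and let $N\ge2$ satisfy $1/n+1/N<1/2$. Let $k$ be a number field
and $S$ a finite set of its primes. Consider the polynomials
$f=x^n+a_2x^{n-2}+\dots+a_n$ over $\cO_S$ which have at least $n-1$ distinct roots
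modulo every prime outside $S$ and satisfy
\[
\disc(f)=uz^N,\qquad u\in\cO_S^\times,\quad 0\ne z\in\cO_S .
\]
Up to scaling over $\bar k$, there are finitely many of them.
\end{cor}

\begin{proof}
Add the primes above $6N$ to $S$. At $v\notin S$, the curve $y^2=f(x)$ has either
good reduction or a single node. In the second case, over the strict henselization,
$f$ has a factor $(x-c)^2-\delta$ with $v(\delta)=v(\disc f)$. The node then has
local equation $x_1x_2=\delta$. By the Picard--Lefschetz formula, inertia acts on the
$N$-torsion through $v(\delta)$th powers of transvections. Since $N$ divides
$v(\delta)$, it acts trivially. Now apply Theorem~\ref{thm1}.
\end{proof}

\subsection{Abelian threefolds with fixed $2$-torsion}\label{threefolds}
Let $k$ be a number field and let $\rhobar:\Gal(\bar k/k)\to\Sp_6(\F_2)$ be a
representation. Write $\cA_3(\rhobar)$ for the coarse moduli space. The $E_7$ family
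gives it a rational cover \cite[\S4.4]{CCR}. We show that passing to a cover cannot
be avoided in general. The analogous irrationality for surfaces with fixed
$3$-torsion is proved in \cite{CC}. Our obstruction adapts the one for forms of
$\mathcal M_{0,6}$ in \cite{FR,HTZ}.

Blow up $\PP^1\times\PP^1$ at six general points. Let $f$ be the class of a fiber of
the first projection, and let $e_1,\dots,e_6$ be the exceptional classes. The
isometries of the Picard lattice which fix the canonical class form
$W(E_7)=\{\pm1\}\times\Sp_6(\F_2)$. Let $H\subset W(E_7)$ be the four-group
\[
H=\{1,\ (34)(56),\ (12)(56),\ (12)(34)\}
\]
of permutations of the $e_i$. It projects injectively to $\Sp_6(\F_2)$.

\begin{thm}\label{thm4}
If the image of $\rhobar$ contains a conjugate of the image of $H$, then
$\cA_3(\rhobar)$ is not stably rational over $k$. In particular, this holds when
$\rhobar$ is surjective.
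\end{thm}

\begin{proof}
Stable rationality persists under field extension. So we may assume that $\rhobar$
lifts to a surjection $\rho$ onto $H$. Let $k_i$ be the quadratic field over which
$e_{2i-1}$ is fixed, for $i=1,2,3$. The three quadratic characters $\chi_i$ of these
fields sum to zero.

\emph{A Brauer class.} Let $\cU\subset\cA_3(\rhobar)$ be the dense open subset of
Jacobians of smooth plane quartics with no nontrivial automorphisms. A point
$u\in\cU(K)$, for a field $K\supset k$, is a quartic over $K$ with its $2$-torsion
identified with $\rhobar$. A double plane branched along the quartic is a del Pezzo
surface of degree two. The identification lifts to a marking of its Picard lattice,
which is unique up to the covering involution $-1\in W(E_7)$ \cite[Chapter IX]{DO}.
A quadratic twist of the double plane multiplies the Galois action by the
corresponding sign character. So there is a unique twist on which Galois acts by
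$\rho$.

On this twist, the class $f$ is invariant and defines a fibration over a conic. Let
$\alpha(u)\in\Br(K)[2]$ be the class of that conic. The curve $e_{2i-1}$ lies in a
fiber, so $\alpha(u)$ is split by $K\otimes k_i$ for each $i$. At the generic point
we obtain $\alpha\in\Br(k(\cU))$. It specializes to $\alpha(u)$ on a dense open
subset $\cU_0$.

The class $\alpha$ is unramified over $k$. Indeed, let $\chi$ be its residue at a
discrete valuation trivial on $k$. Then $\chi$ is a quadratic character of the
residue field which is killed by each $k_i$. If $\chi\ne0$, then all three $\chi_i$
restrict to $\chi$. Adding them gives $3\chi=0$, a contradiction.

\emph{Its values.} Let $C$ be any conic over $K$ split by all three algebras
$K\otimes k_i$. Blow up $C\times\PP^1$ at one point over each of these algebras. The
triples of such points are the $K$-points of a rational variety which dominates
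$\cU$. A general triple therefore gives $u\in\cU_0(K)$ with $\alpha(u)=[C]$.

Suppose that $\cU$ is stably rational. Then the unramified class $\alpha$ comes from
$\Br(k)$. Taking $K=k$ and $C=\PP^1$ shows that $\alpha=0$. So every conic $C$ as
above is split, for every $K$.

\emph{The contradiction.} Let $T=\bigl(\prod_i\mathrm{Res}_{k_i/k}\Gm\bigr)/\Gm$. By
Hilbert's Theorem 90,
\[
H^1(K,T)=\ker\Bigl(\Br(K)\to\prod_i\Br(K\otimes k_i)\Bigr).
\]
Every element of this group is the class of a conic. So $H^1(K,T)=0$ for all $K$.

We finish with a standard argument on tori; compare \cite{CTS}. Let $V$ be a faithful
representation of $T$. Its generic torsor is trivial, so there is a $T$-equivariant
rational map $\phi:V\dashrightarrow T$ over $k$. Let $\widehat T$ be the character
lattice. Over $k_1k_2$, let $\Pi$ be the free abelian group on the $T$-stable prime
divisors of $V$. It is a permutation module for $H$. Send a character
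$\lambda\in\widehat T$ to the divisor of $\lambda\circ\phi$, and send a stable
divisor to the weight of its equation. This factors the identity of $\widehat T$
through $\Pi$, and hence $H^1(H,\widehat T)=0$.

But $\widehat T$ is the kernel of the sum map $\Z^6\to\Z$, and $H$ has three orbits
of size two on the coordinates. Therefore $H^1(H,\widehat T)=\Z/2$. This
contradiction proves the theorem.
\end{proof}

\end{document}
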